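\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newtheorem{comments}[thm]{Comments}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diff}{\operatorname{Diff}}
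\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{Cl}}

\begin{document}

\title{Semi-stable extensions of proper families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar, Nicaise and Xu expected that a 1-parameter family of proper slc pairs with nef log canonical class extends across a puncture after a finite base change. We show that this is true exactly when the fibers have dimension at most 2. In higher dimensions it fails even for smooth families with trivial canonical class. It holds for projective families, and we prove that every proper slc pair with nef log canonical class is crepant birational to a projective one.
\end{abstract}

\maketitle

Let $C^\circ$ be a punctured curve and $p^\circ:(X^\circ,\Delta^\circ)\to C^\circ$ a locally stable family of minimal models. The extension problem asks whether, after a ramified base change, the missing fibers can be filled in so that the family stays locally stable and minimal.

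Koll\'ar, Nicaise and Xu \cite[Thm.2]{KNX} solved this over excellent 1-dimensional bases and over Riemann surfaces. They assume that the family is projective, the fibers are $\q$-factorial and dlt, and the log canonical class is semi-ample. In \cite[Comments 6]{KNX} they state the expectation that it is enough for the fibers to be {\it proper} and {\it slc}, with {\it nef} log canonical class.

Much has been learned since about projective families. Slc limits are provided by the moduli theories of \cite{KX, Bir, Kol23}. The Minimal Model Program is available over excellent and analytic bases \cite{LM, EH}. Recent preprints \cite{OAI, HJL} prove the abundance conjecture, which makes nef and semi-ample equivalent. All of these use an ample divisor, so they leave the proper case open. Non-projective examples exist already among normal log canonical surfaces; see \cite{FMS}.

Here we settle the proper case. The characteristic is 0 throughout and boundaries have rational coefficients.

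\begin{notation}[Global extension problem]\label{setup}
The base $C$ is either an integral, excellent, regular, 1-dimensional $\q$-scheme (algebraic case) or a Riemann surface (analytic case). Let $Z\subset C$ be a finite set of closed points and $C^\circ:=C\setminus Z$.

Let $p:(X,\Delta)\to C$ be a proper morphism of algebraic or analytic spaces. In the analytic case we require that its germ over each $c\in Z$ come from an algebraic space over $\o_{C,c}$; this is automatic if $p$ is projective. We assume that the restriction $p^\circ:(X^\circ,\Delta^\circ)\to C^\circ$ is locally stable with $n$-dimensional fibers and that $K_{X^\circ}+\Delta^\circ$ is $p^\circ$-semi-ample. Thus the fibers are arbitrary slc pairs. Finally, $G$ is a finite group, possibly trivial, acting on $p$.
\end{notation}

\begin{thm}[Extension theorem]\label{main}
With Notation \ref{setup}, assume that $n\leq 2$ or that $p$ is projective. Then there are positive integers $m(c)$, for $c\in Z$, with the following property.

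Let $B\to C$ be a finite Galois cover whose ramification index over each $c\in Z$ is divisible by $m(c)$. Assume that the elements of $G$ lift to $B$, and let $G_B$ be the resulting extension of $G$ by $\gal(B/C)$. Then there is a proper, $G_B$-equivariant morphism $p_B:(X_B,\Delta_B)\to B$ such that, writing $F_B$ for the sum of its fibers above $Z$,
\begin{enumerate}
\item above $C^\circ$ it is isomorphic to the pull-back of $p^\circ$,
\item $(X_B,\Delta_B+F_B)$ is slc, so $p_B$ is locally stable,
\item $K_{X_B}+\Delta_B+F_B$ is $p_B$-semi-ample,
\item $p_B$ is projective if $p$ is, and
\item $(X_B,\Delta_B+F_B)$ is $G_B$-dlt if $(X^\circ,\Delta^\circ)$ is $G$-dlt.
\end{enumerate}
\end{thm}

No $\q$-factoriality is needed, even in (\ref{main}.5). The bound on $n$ is optimal.

\begin{thm}[Counterexamples]\label{counter}
For every $n\geq 3$ there are a smooth, pointed, complex curve $(0\in C)$ and a smooth, proper morphism $X^\circ\to C\setminus\{0\}$ of relative dimension $n$, with relatively semi-ample canonical class, such that the following holds. For no finite cover $B\to C$ does the pull-back of $X^\circ$ extend to a proper, locally stable morphism of algebraic spaces $X_B\to B$ with $K_{X_B}$ relatively nef.

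One can arrange either that $X^\circ$ is a scheme, or that the fibers have trivial canonical class.
\end{thm}

The obstruction disappears if the general fiber may be changed by a crepant birational map (Definition \ref{defs}). This is a consequence of the following form of Chow's lemma.

\begin{thm}[Projective crepant models]\label{chow}
Let $(X,\Delta)$ be a proper slc pair over a field such that $K_X+\Delta$ is nef. Then it is crepant birational to a projective slc pair.
\end{thm}

\begin{cor}[Nef version]\label{nef}
The log abundance theorem of \cite{OAI, HJL} implies the following.
\begin{enumerate}
\item Theorem \ref{main} holds with `nef' in place of `semi-ample', both in the assumption and in (\ref{main}.3).
\item Let $C$ be the spectrum of an excellent DVR over $\q$ and $G$ trivial. Then every proper slc pair over the generic point with nef log canonical class, of any dimension, has a crepant birational model for which the conclusions of Theorem \ref{main} hold with $p_B$ projective.
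\end{enumerate}
\end{cor}

\begin{comments}
The preprints \cite{OAI, HJL} are used only in Corollary \ref{nef}, and only for $n\geq 4$; in lower dimensions abundance is classical \cite{KMM}.

For projective $p$, the existence of an slc extension is essentially due to \cite{KX} in the Calabi--Yau case and to \cite{Bir} in general. We reprove it in the form that we need, using the idea of \cite{KNX} of passing to a higher dimensional algebraic base. The main new results are the non-projective case of Theorem \ref{main} and Theorems \ref{counter} and \ref{chow}. The proof of Theorem \ref{chow} is close in spirit to the construction of crepant semi-dlt models of quasi-projective pairs in \cite{Has}.

In Theorem \ref{counter}, three nodes come together and their small resolutions are chosen cyclically. This is the toric form of Sch\"onhardt's triangulation of the boundary of a prism \cite{Sch}, which does not extend to the interior without new vertices. The local resolutions are patched as in Hironaka's non-projective threefold.

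For non-normal fibers we obtain slc extensions and do not claim that they can be made semi-dlt. Our examples with trivial canonical class are algebraic spaces; we do not know one that is a scheme.
\end{comments}

\section{Projective models of proper slc pairs}

\begin{defn}\label{defs}
Our terminology is that of \cite{Kol13, KNX}. A morphism $f:(X,\Delta)\to S$ to a regular base is {\it locally stable} if it is flat with slc fibers and $K_{X/S}+\Delta$ is $\q$-Cartier. Equivalently, $(X,\Delta+f^*T)$ is slc for every snc divisor $T\subset S$ \cite[Cor.9]{KNX}. In particular all lc centers dominate $S$. It is {\it stable} if, in addition, it is proper and $K_{X/S}+\Delta$ is $f$-ample. A dlt pair with a $G$-action is {\it $G$-dlt} if distinct components of $\lfloor\Delta\rfloor$ in the same orbit are disjoint.

For an slc pair $(X,\Delta)$ we write $(\bar X,\bar D+\bar\Delta)$ for the normalization, with $\bar D$ the conductor. The gluing involution $\tau$ acts on the normalization $\bar D^\nu$ of $\bar D$ and preserves the different.

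A birational map of proper slc pairs is {\it crepant} if it is an isomorphism at the generic points of both conductors and the two normalizations have the same discrepancies.
\end{defn}

\begin{say}[Results used]\label{known}
We rely on the following.
\begin{enumerate}
\item \cite[5.3, 5.8, 5.13]{Kol13} A demi-normal $X$ is determined by $(\bar X,\bar D,\tau)$. For even, divisible $m$, the sections of $m(K_X+\Delta)$ are those sections on $\bar X$ whose residue at the generic points of $\bar D$ is $\tau$-invariant. A projective lc pair $(\bar X,\bar D+\bar\Delta)$ with ample log canonical class, with a generically free involution of $(\bar D^\nu,\diff\bar\Delta)$, is the normalization of a stable pair.
\item \cite[1.1, 2.9]{HX13} Let $(V,\Theta)$ be $\q$-factorial, dlt and projective over a variety $S$. Assume that $K_V+\Theta$ is semi-ample over an open subset of $S$ that meets the image of every lc center. Then the MMP over $S$ with ample scaling ends with a model where $K+\Theta$ is relatively semi-ample.
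\item \cite[2.50, 4.59]{Kol23} A stable pair over the function field of a projective variety extends to a stable family over a smooth, projective alteration. Stable extensions are unique.
\item \cite{HX16} The log canonical class of an slc pair, projective over a variety, is relatively semi-ample if its pull-back to the normalization is.
\item \cite[Thm.B]{LM} Let $W\to S$ be a projective morphism of integral, excellent $\q$-schemes with dualizing complexes. If $(W,\Theta_i)$ are klt and $A_i$ are relatively ample, the multigraded relative section ring of the $K_W+\Theta_i+A_i$ is finitely generated.
\end{enumerate}
For excellent $\q$-schemes we also use the functorial resolutions of \cite{Tem}, and the vanishing theorem of \cite{Mur}, which gives the Koll\'ar--Shokurov connectedness theorem.

Recall finally that if a big divisor $L$ on a normal scheme has a finitely generated section ring, then the map to its $\proj$ extracts no divisors and contracts every divisor in the stable base locus. If $L$ is the sum of an ample divisor and an effective divisor $N$, this map is an open embedding outside $N$.
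\end{say}

\begin{lem}\label{compare}
\begin{enumerate}
\item Relative semi-ampleness of the log canonical class is invariant under crepant birational maps of slc pairs that are proper over an affine base.
\item Let $(\cX_i,\Delta_i)$, $i=1,2$, be proper and locally stable over a DVR, with nef log canonical class. If the generic fibers are crepant birational, so are the total spaces.
\end{enumerate}
\end{lem}

Proof. By (\ref{known}.1) the two pairs in (1) have the same pluricanonical sections in divisible degrees. Their zero sets can be compared on a common resolution of the normalizations, where they agree.

For (2) we may normalize. On a common resolution with maps $p_i$ to $\cX_i$, set
$$
J:=p_1^*(K_{\cX_1}+\Delta_1+X_{1,0})-p_2^*(K_{\cX_2}+\Delta_2+X_{2,0}),
$$
where $X_{i,0}$ is the central fiber. Then $J$ is vertical and $p_2$-nef. The components of $X_{2,0}$ have discrepancy $-1$ for the second pair and $\geq -1$ for the first, so $(p_2)_*J\leq 0$. The negativity lemma gives $J\leq 0$, and $J=0$ by symmetry. \qed

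\medskip
We prove Theorem \ref{chow} in three steps. Set $n:=\dim X$ and let $M$ denote the pull-back of $K_X+\Delta$ to any model.

\begin{say}[A projective semi-resolution]\label{chow1}
Finitely many points of codimension $\leq 1$ of a separated algebraic space lie in an affine open subscheme. Choose a dense affine $U\subset X\setminus\supp\Delta$ that contains the generic points of the conductor and has only smooth and double normal crossing points. By \cite[I.5.7.14]{RG} some blow-up of $X$ with center outside $U$ is projective. Applying semi-log resolution \cite[Sec.10.4]{Kol13} to it, we get a projective scheme $W\to X$ with the following properties. It is isomorphic to $X$ over $U$. Its normalization $\pi:\bar W\to\bar X$ is a log resolution of $(\bar X,\bar D+\bar\Delta)$. Its conductor $D_W\subset\bar W$ is smooth and is the birational transform of $\bar D$. Write
$$
K_{\bar W}+D_W+\Gamma=M+N,
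$$
where $\Gamma,N\geq 0$ have no common components. Then $\Gamma$ is a boundary and $N$ is $\pi$-exceptional. The divisor $(\Gamma-N)|_{D_W}$ is the crepant pull-back of the different, so it is $\tau$-invariant. Hence so is its positive part $\Gamma|_{D_W}$.

Let $H$ be the pull-back to $\bar W$ of a general very ample divisor on $W$. Then $H|_{D_W}$ is $\tau$-invariant too.
\end{say}

\begin{say}[Contracting $N$]\label{chow2}
We claim that there is a rational $0<\epsilon_1<1$ such that $N$ lies in the stable base locus of $aM+N+\epsilon_1H$ for every $a\geq 0$. Let $N_i$ be a component of $N$. On an affine \'etale chart of $\bar X$ meeting $\pi(N_i)$, choose a nonzero function $h$ with $\pi^*\ddiv h\geq H$. Suppose $0\leq T\simq aM+N+\epsilon_1H$. The negativity lemma gives
$$
T+\epsilon_1(\pi^*\ddiv h-H)\geq N.
$$
So $N_i\subset\supp T$ as soon as $\epsilon_1\ord_{N_i}h$ is less than the coefficient of $N_i$ in $N$. This proves the claim.

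Next we use the usual argument with lengths of extremal rays; it can be checked over the algebraic closure. Set $\Theta:=D_W+\Gamma+\epsilon_1H$, choose $r$ with $rM$ Cartier, and put $k:=(2n+1)r$. Since $\epsilon_1H+kM$ is ample, the $(K_{\bar W}+\Theta+kM)$-MMP with scaling terminates \cite{BCHM}. Each of its rays is $(K+\Theta)$-negative, hence spanned by a curve of $(K+\Theta)$-degree $\geq -2n$. Therefore the ray is $M$-trivial, and $rM$ stays nef and Cartier. On the last model both $K+\Theta+kM$ and $K+\Theta+(k+1)M$ are nef, hence semi-ample. The first is trivial on the curves contracted by the second. So $M$ descends to the ample model
$$
\phi:\bar W\map\bar X':=\proj R\bigl(\bar W,(k+2)M+N+\epsilon_1H\bigr).
$$
The map $\phi$ contracts $N$ and is an open embedding outside $N$. Let $D',\Gamma',H'$ be the images of $D_W,\Gamma,H$. Then $M=K_{\bar X'}+D'+\Gamma'$, so $(\bar X',D'+\Gamma')$ is crepant birational to $(\bar X,\bar D+\bar\Delta)$. Also, $H'$ is $\q$-Cartier and $M+\epsilon H'$ is ample for $0<\epsilon\leq\epsilon_1/(k+2)$.

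On a common resolution with maps $u$ to $\bar W$ and $v$ to $\bar X'$, write
$$
u^*(K_{\bar W}+D_W+\Gamma+\epsilon H)=v^*(K_{\bar X'}+D'+\Gamma'+\epsilon H')+J_\epsilon.
\eqno{(\ref{chow2}.1)}
$$
The divisor $J_\epsilon$ is supported over $N$. It is effective for $\epsilon=0$ and $\epsilon=\epsilon_1$, hence for all values in between. In particular the pairs on the right are lc.
\end{say}

\begin{say}[Gluing]\label{chow3}
We claim that no prime divisor $P$ of $D'^\nu$ has its center on $D_W$ inside $N$. Otherwise, since $\bigl(D_W,(\Gamma+\red N)|_{D_W}\bigr)$ is lc,
$$
a\bigl(P,D_W,(\Gamma-N)|_{D_W}\bigr)\geq -1+\ord_P(\red N+N)>0.
$$
But the left side equals $a(P,D'^\nu,\diff\Gamma')$, which is $\leq 0$ because the different is effective.

Restrict (\ref{chow2}.1) to the birational transform of $D_W$. By the claim, the restriction of $J_\epsilon$ is exceptional over $D'^\nu$. So, for small $\epsilon>0$,
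$$
D'^\nu=\proj R\bigl(D_W,K_{D_W}+(\Gamma+\epsilon H)|_{D_W}\bigr),
$$
and $\diff(\Gamma'+\epsilon H')$ is the push-forward of $(\Gamma+\epsilon H)|_{D_W}$. Thus $\tau$ acts regularly on $D'^\nu$ and preserves this different.

By (\ref{known}.1) we obtain a stable pair $(X',\Delta'+\epsilon H')$, and $X'$ does not depend on $\epsilon$. Using two values of $\epsilon$ we see that $K_{X'}+\Delta'$ is $\q$-Cartier. So $(X',\Delta')$ is projective, slc and crepant birational to $(X,\Delta)$. This proves Theorem \ref{chow}. \qed
\end{say}

\section{Local extension of projective families}

\begin{notation}[Local extension problem]\label{local}
Let $R\supset\q$ be an excellent, henselian DVR with uniformizer $t$ and quotient field $K$. Let $(X,\Delta)$ be a proper slc pair over $K$ with $K_X+\Delta$ semi-ample. A finite group $G$ acts compatibly on $R$ and on $(X,\Delta)$.

A {\it minimal extension} is a proper, locally stable, $G$-equivariant model $(\cX,\Delta)$ over $R$ with semi-ample log canonical class. Its central fiber is $X_0$. We often use the same letter for a divisor on $X$ and for its closure.

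To {\it extend $K$} means to replace it by a finite extension $K'$ that is Galois over $K^G$. We then replace $R$ by its integral closure, and $G$ by the group of pairs $(g,\sigma)$ where $\sigma$ is an automorphism of $K'$ lifting $g$.
\end{notation}

\begin{prop}\label{projective}
Assume that $X$ is projective. Let $H\geq 0$ be an invariant, ample $\q$-divisor containing no lc center or component of $(X,\Delta)$. After extending $K$, there is a minimal extension such that $(\cX,\Delta+\epsilon H)$ is stable for all $0<\epsilon\ll 1$.
\end{prop}

Proof. Scale $H$ so that $(X,\Delta+2H)$ is slc. Over $\bar K$ our data come from the function field of a projective $\bar\q$-variety $S$. By (\ref{known}.3) we may assume that $S$ is smooth and that $(\bar X,\bar D+\bar\Delta+\bar H)$ extends to a stable family over $S$. Let $(\cV,\Theta+H_V)$ be a $\q$-factorial dlt modification of this family, with $H_V$ the transform of $\bar H$. It is locally stable over $S$, so its lc centers dominate $S$. On the generic fiber, $K_\cV+\Theta$ and $H_V$ are the pull-backs of $K_X+\Delta$ and $H$.

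By (\ref{known}.2), the $(K_\cV+\Theta)$-MMP over $S$ ends with a model $\cV^m$ on which $K+\Theta$ is pulled back from a relatively ample divisor on some $T\to S$. The generic fiber is unchanged. For small $\epsilon_1>0$ the steps are also $(K+\Theta+\epsilon_1H_V)$-negative. Hence $(\cV^m,\Theta+\epsilon_1H_V)$ is dlt and locally stable. By (\ref{known}.2) again, it has a canonical model $\bar\cX$ over $T$, with generic fiber $\bar X$. This model is locally stable over $S$ by the criterion in Definition \ref{defs}. On $\bar\cX$ the divisor $\bar H$ is ample over $T$. So $(\bar\cX,\bar D+\bar\Delta+\epsilon\bar H)$ is stable over $S$ for all small $\epsilon>0$.

Choose two such values of $\epsilon$. After a further alteration, both pairs $(X,\Delta+\epsilon H)$ have stable extensions. By uniqueness their normalizations are both the pull-back of $\bar\cX$. By (\ref{known}.1) they have the same underlying scheme $\cX$. Thus $K_\cX+\Delta$ and $H$ are $\q$-Cartier, and $K_\cX+\Delta$ is relatively semi-ample by (\ref{known}.4).

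All this is defined over a number field. After extending $K$ we have a $K$-point of $S$ that induces the original pair. It extends to an $R$-point, and we pull back the family. The action of $G$ extends since stable extensions are unique. \qed

\medskip
The next lemma is a variant of the construction of dlt modifications \cite[1.34]{Kol13}. It lets us control where the modification takes place.

\begin{lem}\label{contract}
Let $(\cX,\Delta)$ be normal, quasi-projective and locally stable over $R$. Let $\pi:\cW\to\cX$ be a log resolution of $(\cX,\Delta+X_0)$, $A\leq 0$ a $\pi$-ample divisor and $Q\geq 0$ a Weil divisor on $\cX$. Let $\Theta$ be the sum of the birational transform of $\Delta+X_0$ and all exceptional divisors, and write
$$
K_\cW+\Theta=\pi^*(K_\cX+\Delta+X_0)+P.
$$
Let $N$ be the union of $\supp P$ and some vertical exceptional divisors. Assume that all these data are $G$-invariant. Then there is an equivariant birational contraction $\phi:\cW\map\cX'$, with $\cX'$ normal and projective over $\cX$, such that
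\begin{enumerate}
\item $\phi$ contracts $N$ and is an open embedding on $\cW\setminus N$,
\item $(\cX',\phi_*\Theta)\to(\cX,\Delta+X_0)$ is crepant,
\item the transform of $Q$ is $\q$-Cartier, and $\phi_*A$ is ample over $\cX$ if $Q=0$,
\item $\cX'\to\cX$ is an isomorphism over every open set over which $Q$ is $\q$-Cartier and $\supp A\subset N$.
\end{enumerate}
\end{lem}

Proof. Let $N^v$ be the vertical part of $N$ and $Q_W$ the transform of $Q$. Fix a small $\eta>0$, and $s_0>0$ such that $A-s_0Q_W$ is $\pi$-ample. For $0\leq s\leq s_0$ set
$$
L_s:=P+\eta N^v+\delta(A-sQ_W).
$$
Here $\delta>0$ is so small that every component of $N$ has positive coefficient in $L_s$. The central fiber $W_0$ is principal, so over $\cX$
$$
L_s\simq K_\cW+(\Theta+\eta N^v-\eta W_0)+\delta(A-sQ_W).
$$
The middle term is an snc boundary. Moving a small multiple of it into the ample term makes it klt. By (\ref{known}.5) the bigraded ring of $L_0$ and $L_{s_0}$ is finitely generated. Hence the relative ample model $\cX'$ of $L_s$ exists and is independent of $s$ in some open interval. This gives (3) once we know (1).

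Since $L_s\leq P+\eta N^v$, which is exceptional, local sections of $\pi_*\o(mL_s)$ are regular functions on $\cX$. So every member of $|mL_s|$ contains $N$. This gives (1), and (2) follows since $\phi_*P=0$. Over an open set as in (4), $L_s$ is relatively $\q$-linearly equivalent to $L_s+\delta s\pi^*Q$. This is effective and exceptional, so its ample model is $\cX$. \qed

\section{Local extension of proper surfaces}

\begin{prop}\label{surfaces}
With Notation \ref{local}, if $\dim X\leq 2$ then a minimal extension exists after extending $K$.
\end{prop}

Curves are projective, so let $\dim X=2$. Two things can make $X$ non-projective: the gluing along $\bar D$, and the non-rational singular points of $\bar X$. The latter are simple elliptic points or cusps, and they do not lie on $\bar D+\bar\Delta$ \cite[Sec.3.3]{Kol13}.

Let $Y\to\bar X$ be the minimal resolution of these points, followed by blowing up the nodes of the exceptional curve. The resulting exceptional curve $E=\sum E_j$ is a disjoint union of elliptic curves and cycles of smooth rational curves. Distinct components in one $G$-orbit are disjoint. The pair $(Y,\Delta_Y:=\bar D+\bar\Delta+E)$ is crepant to $(\bar X,\bar D+\bar\Delta)$. Since $Y$ has rational singularities, it is projective \cite{Art62}.

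Let $\Sigma\subset\bar D^\nu$ be the $\tau$-invariant set of points where the different has coefficient 1. These are the points above the 0-dimensional lc centers on $\bar D$, and they include the points above the nodes of $\bar D$. After extending $K$, the points of $\Sigma$ and the nodes of $E$ are rational and the $E_j$ are geometrically irreducible.

\begin{say}[Extending the involution]\label{surf1}
There need not be an ample class on $Y$ whose restriction to $\bar D^\nu$ is $\tau$-invariant. We find instead an ample divisor whose restriction has $\tau$-invariant {\it support}.

Take a section $s_0$ of an ample line bundle $L$ on $Y$ that does not vanish identically on any lc center. Let $P_0$ be its divisor on $\bar D^\nu$. For $a\gg 1$ there is a rational function $f$ on $\bar D^\nu$, nonzero on every component and equal to 1 on $\Sigma$, such that $P_1:=\ddiv f+aP_0-\tau P_0\geq 0$. Then
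$$
s_1:=f^a\cdot\tau^*f\cdot s_0^{a^2-1}
\quad\text{has divisor}\quad aP_1+\tau P_1.
$$
The section $s_1$ descends to the nodal curve $\bar D$ and is nonzero on $\Sigma$. A high power of it lifts to $Y$, and a general lift does not vanish identically on any lc center. Let $H$ be the sum of the $G$-translates of its divisor. Then $H_D:=H|_{\bar D^\nu}$ and $\tau H_D$ have the same support.

Let $\cY$ be the minimal extension given by Proposition \ref{projective} for $(Y,\Delta_Y)$ and $H$. Let $\bar\cD$ and $\cE$ be the closures of $\bar D$ and $E$. By adjunction, $(\bar\cD^\nu,\diff+\epsilon H_D)$ is a stable family of curves for all small $\epsilon>0$. So $H_D$ avoids the nodes of the central fiber and meets every component on which $K+\diff$ has degree 0. The closure of $\tau H_D$ has the same support, hence $(\bar\cD^\nu,\diff+\epsilon\tau H_D)$ is also stable for small $\epsilon$. The generic fibers of these two families are isomorphic via $\tau$. By uniqueness of stable extensions, $\tau$ extends to $\bar\cD^\nu$.
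\end{say}

Next we modify $\cY$ over the central fiber $E_0$ of $\cE$, until $\cE$ can be contracted. By the connectedness theorem, the connected components of the non-klt locus of $(Y,\Delta_Y)$ have disjoint closures. So $\bar\cD$ is not affected.

\begin{say}[A model that is snc at the nodes of $E_0$]\label{surf2}
Choose an invariant $Q=\sum q_jE_j$ with $q_j>0$ such that $\o_E(-Q)$ is very ample. Choose a section $s$ of this bundle with finitely many zeros, none at a node. Let $S$ be its divisor. On any model, the closure of a node of $E$ is a section over $R$; call its closed point a {\it corner}.

We work on the invariant neighborhood of $\cE$ obtained by removing the closure of the rest of the non-klt locus of $(Y,\Delta_Y)$. Take an equivariant log resolution $\cW$ that is an isomorphism near $E$ and has an exceptional, relatively ample divisor $A\leq 0$. Further blow-ups of strata over $E_0$ achieve the following.
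\begin{enumerate}
\item The transform $\cE_W$ of $\cE$ meets no vertical divisor whose image is not contained in $E_0$.
\item The closure of $S$ avoids the corners.
\end{enumerate}
After this, blow up each corner once more. Apply Lemma \ref{contract}, with $N$ the union of $\supp P$ and the vertical exceptional divisors whose image is not in $E_0$. Every horizontal exceptional divisor lies in $P$. So the result is an isomorphism outside $E_0$, and it gives a crepant modification $\cY'\to\cY$ on which $Q$ is $\q$-Cartier. Let $\cE'$ be the transform of $\cE$, with central fiber $E'_0$, and let $T_j$ be the normalization of the closure of $E_j$.

Adjunction gives an lc pair on $T_j$. Its boundary is the reduced central fiber plus the closures of the nodes of $E$. Thus the components of the central fiber, their intersection points and the corners are lc centers of it. The center on $\cE_W$ of a corresponding lc place is a stratum of the coefficient 1 part of the crepant boundary. By (1) and the snc condition, this stratum is not contained in $N$. So $\cY'$ is isomorphic to $\cW$, hence snc, at the generic point of each of these centers.

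The same argument applies before the last blow-up and shows that the corners were not in $N$. So the last exceptional divisors are disjoint from $N$. It follows that on $\cY'$ the closure of $S$ misses every component of $E'_0$ that contains a corner.

The log canonical class of $T_j$ is nef and has degree 0 on $E_j$, so it is numerically trivial. If $E_j$ is rational, the pair is therefore crepant to $\p^1_R$ with its toric boundary. Then its central fiber is a chain, with a corner on each end component. Finally, subtract a small multiple of $Y'_0$ from the boundary of $\cY'$ and apply the connectedness theorem. It shows that $\amalg_j T_j\to\cE'$ is injective except over the closures of the nodes of $E$.
\end{say}

\begin{say}[Making the normal bundle negative]\label{surf3}
Consider families $c=(c_\ell)$ of rational numbers, indexed by the components $\ell$ of $E'_0$. Call $c$ {\it admissible} if $c_\ell=c_{\ell'}$ whenever $\ell$ and $\ell'$ meet at a corner.

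An admissible $c$ defines compatible germs $F_c$ of vertical $\q$-Cartier divisors on $\cY'$ along $E'_0$. At a corner of $\ell$, or at a point lying only on $\ell$, set $F_c:=c_\ell Y'_0$. At the remaining points $\ell\cap\ell'$ the model is snc and $Y'_0=aV+a'V'$ with $\ell\subset V$ and $\ell'\subset V'$. There set $F_c:=c_\ell aV+c_{\ell'}a'V'$.

\medskip
{\it Claim \ref{surf3}.1.} There is an admissible $c$ with $(F_c-Q)\cdot\ell>0$ for every $\ell$.
\medskip

View $s$ as a rational section of $-Q$ on each $T_j$, and write its divisor as $S-F_b$. Near a corner it is $t^{-b_\ell}$ times a generator on each of the two branches. The two agree on the common section, so $b$ is admissible. Thus $F_b-Q$ is nef on $E'_0$. It is positive on some component $\ell_j$ of each $T_j$, and $\ell_j$ contains no corner.

Each connected component of the union of the other fiber components of $T_j$ is negative definite. It therefore supports a divisor with positive degree on each of its curves, and all coefficients of this divisor are negative. If $E_j$ is rational, $\ell_j$ separates the two ends of the chain. So we can scale these divisors independently to get $F_{b'}$ with $b'_\ell=-1$ on all end components. Then $b'$ is admissible, and $c=b+\delta b'$ works for small $\delta>0$. This proves the claim.

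After averaging over $G$ and adding a constant, $c$ is invariant and positive. For divisible $k$, let $\rho:\cY''\to\cY'$ be the normalized blow-up of the ideal $\o(-kQ)+\o(-kF_c)$, whose cosupport is $E'_0$. Locally $\cY''$ is finite over $\cY'\times\p^1$. So every exceptional divisor dominates a component of $E'_0$. At the generic point of that component the ideal is monomial, hence the divisor is an lc place. Thus $\rho$ is crepant for the boundaries $\Delta_Y+\red(\text{central fiber})$.

Let $J$ be the Cartier divisor defined by the pull-back of the ideal. The divisors $Q'':=k\rho^*Q-J$ and $k\rho^*F_c-J$ are locally the preimages of $0,\infty\in\p^1$. So they are disjoint and $Q''$ is finite over $\cE'$. Therefore $Q''$ is supported on the closure of $E$, and its conormal bundle is the pull-back of $k(F_c-Q)$. This is ample by the claim.

Extend $K$ and normalize so that the central fiber becomes reduced. Then $(\cY'',\Delta_Y)$ is a minimal extension. By Artin's criterion \cite[Sec.6]{Art70}, a Cartier divisor that is proper over $R$ with ample conormal bundle can be contracted to a copy of $\spec R$ in an algebraic space. (The lifting condition there is automatic, since all thickenings are $R$-schemes.) Apply this to the connected components of $Q''$. We get a contraction $\cY''\to\bar\cX$ to a normal, proper, equivariant model of $\bar X$. The semi-ample class $K_{\cY''}+\Delta_Y$ is trivial on the contracted fibers, so it descends. Hence $(\bar\cX,\bar\cD+\bar\Delta)$ is a minimal extension.
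\end{say}

\begin{say}[Gluing the extension]\label{surf4}
The divisor $\bar\cD$ has coefficient 1 in the locally stable family $\cY$, so it is flat over $R$ with reduced fibers \cite[Sec.2.7, 4.33]{Kol23}. These fibers are nodal, being part of the reduced boundary of slc surfaces. The closures of the points of $\Sigma$ are disjoint sections in the smooth locus of $\bar\cD^\nu$, and they miss the rest of the different. We obtain $\bar\cD$ from $\bar\cD^\nu$ by identifying some pairs of them.

Make the induced identifications of sections on $\bar\cD^\nu/\tau$ and call the result $\cD$. There is a finite map $\bar\cD\to\cD$. The push-out of $\cD\leftarrow\bar\cD\hookrightarrow\bar\cX$ is a proper algebraic space \cite[Thm.6.1]{Art70}. Let $\cX$ be its $S_2$-hull. It is demi-normal, with normalization data $(\bar\cX,\bar\cD,\tau)$. By (\ref{known}.1) its generic fiber is $X$ and $G$ acts on it.

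We check that $K_\cX+\Delta$ is $\q$-Cartier, working \'etale locally at a point of the push-out. For even, divisible $m$ let $\mathcal M$ be the line bundle of $m(K_{\bar\cX}+\bar\cD+\bar\Delta)$. The residue trivializes $\mathcal M|_{\bar\cD^\nu}$ along each section in $\Sigma$. These trivializations are $\tau$-invariant. They also agree at the nodes of $\bar D$: there the pair is toric, and the two iterated residues of a logarithmic 2-form differ only by a sign.

Choose a generator $\sigma$ of $\mathcal M|_{\bar\cD^\nu}$ near the finitely many preimages of our point, with residue 1 along $\Sigma$. Then $\sigma\cdot\tau^*\sigma$ is $\tau$-invariant and descends to $\bar\cD$. It lifts to a local generator of $\mathcal M^2$ on $\bar\cX$, which descends to $\cX$ by (\ref{known}.1).

Thus $(\cX,\Delta)$ is locally stable with nef log canonical class. By Theorem \ref{chow} and Proposition \ref{projective}, after extending $K$, some crepant model of $(X,\Delta)$ has a minimal extension. By Lemma \ref{compare}, $K_\cX+\Delta$ is semi-ample. This proves Proposition \ref{surfaces}. \qed
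\end{say}

\section{Extension over the whole base}

We now prove Theorem \ref{main}. Fix $c\in Z$. Let $R$ be the henselization of $\o_{C,c}$ and $G_c$ the stabilizer of $c$. By Proposition \ref{projective} or \ref{surfaces}, the generic fiber over $K$ has a minimal extension $\cX'$ over some Galois extension $R'$ of $R$. We use Proposition \ref{projective} whenever this fiber is projective. This covers (\ref{main}.5), since proper dlt surfaces are projective. If $p$ is projective, we take $H\simq L$ for one invariant $p$-ample class $L$, the same for all $c$.

\begin{say}[Dependence on the ramification index]\label{glob1}
Let $m_1$ be the ramification index of $R'/R$. Let $b\in B$ lie over $c$, with henselian local ring $R_b$ and stabilizer $G_b\subset G_B$. Assume that $m_1$ divides the ramification index of $R_b/R$. By Abhyankar's lemma the normalization $\tilde R$ of $R'\otimes_RR_b$ is an \'etale $\gal(R'/R)$-torsor over $R_b$. So
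$$
\cX_b:=(\cX'\otimes_{R'}\tilde R)/\gal(R'/R)
$$
is a $G_b$-equivariant minimal extension over $R_b$.
\end{say}

\begin{say}[Dlt extensions]\label{glob2}
Assume that $(X^\circ,\Delta^\circ)$ is $G$-dlt. Set $\cX_R:=\cX'/\gal(R'/R)$. Then $\cX_b$ is the normalization of $\cX_R\otimes_RR_b$.

Apply functorial resolution to $\cX_R$, taking as boundary components the $G_c$-orbits of the components of $\Delta$ and of the central fiber. We get an equivariant, projective log resolution $\cW_R$ on which every orbit of boundary or exceptional components is a regular divisor. By the $G$-dlt assumption, we can take it to be an isomorphism at the generic points of the lc centers of the generic fiber.

Form the simplicial cone with one ray for each orbit of vertical components of $\cW_R$, with the linear function given by the multiplicities. By \cite[Chap.III]{KKMS} there is an $m_2$ such that, for every multiple $e$ of $m_2$, its slice at height $e$ has a projective, unimodular triangulation. Set $m(c):=m_1m_2$ and let $e$ be the ramification index of $R_b/R$. Pulling back the triangulation gives a $G_b$-equivariant, projective, toroidal resolution $\cW$ of the normalization of $\cW_R\otimes_RR_b$. It has the same generic fiber and a reduced central fiber. Distinct boundary components in one orbit are still disjoint.

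The log resolution $\cW\to\cX_b$ has an invariant, relatively ample divisor $A\leq 0$ whose horizontal part is exceptional. Apply Lemma \ref{contract} with $Q=0$ and $N=\supp P$. All horizontal exceptional divisors lie in $P$, so the generic fiber does not change. The result is a crepant model of $\cX_b$ with reduced central fiber, hence a minimal extension.

The center on $\cW$ of any lc place is a stratum of the coefficient 1 part of $\Theta-P$. Such a stratum is not contained in $N$. So the new model is isomorphic to $\cW$ at the generic point of every lc center, and it is dlt. Two components of its reduced boundary can meet only along lc centers, so it is $G_b$-dlt. We rename it $\cX_b$. Note that the relatively ample divisor $\phi_*A$ is vertical.
\end{say}

\begin{say}[Patching]\label{glob3}
Choose one point $b$ in each $G_B$-orbit above $Z$, and transport $\cX_b$ to the other points by $G_B$. Each $\cX_b$, with the identification of its generic fiber, is defined over an elementary \'etale neighborhood of $b$, or over a small disc in the analytic case. Patching these with the pull-back of $p^\circ$ gives $p_B$. Properties (\ref{main}.1--3) are local on $B$. So is (\ref{main}.5); above $C^\circ$ it is determined by the generic fiber, since the lc centers there are horizontal.

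Let $p$ be projective. For one small $\epsilon>0$, the class $K+\Delta+\epsilon L$ is relatively ample above $C^\circ$ and extends to an ample $\q$-line bundle on every $\cX_b$. In the dlt case we add a small multiple of $\phi_*A$ to see this. These bundles patch, so $p_B$ is projective. This proves Theorem \ref{main}. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{nef}]
Log abundance says that a nef log canonical class on a projective lc pair is semi-ample. By (\ref{known}.4), Theorem \ref{chow} and Lemma \ref{compare}, the same then holds for proper slc pairs. The construction of the models $\cX_b$ uses semi-ampleness only on the generic fiber, which gives (1). For (2), apply Theorem \ref{main} to the projective model of Theorem \ref{chow}. \qed
\end{say}

\section{Families with no minimal extension}

We prove Theorem \ref{counter}, starting with $n=3$. Indices $i$ are taken modulo 3.

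\begin{say}[Three colliding nodes]\label{nodes}
Consider the family of threefolds
$$
Y_t=\bigl(y_1y_2=x_1x_2x_3,\ \ x_1+x_2+x_3=t\bigr).
\eqno{(\ref{nodes}.1)}
$$
The origin is an isolated $cA_2$ point of $Y_0$, hence terminal. For $t\neq 0$ there are three nodes $o_i=(y_1=y_2=x_i=x_{i+1}=0)$. Set $D_i:=(y_1=x_i=0)$. The {\it cyclic resolution} $X_t\to Y_t$ is obtained by blowing up $D_i$ near $o_i$. Let $C_i\cong\p^1$ be the curve over $o_i$. For the birational transforms of the $D_i$ we have
$$
D_i\cdot C_i=-1,\qquad D_{i+1}\cdot C_i=1,\qquad D_{i+2}\cdot C_i=0.
$$

{\it Claim \ref{nodes}.2.} Let $U$ be a neighborhood of the origin. For small real $t>0$, the cycle $C_1+C_2+C_3$ is homologous to 0 in the preimage of $U$ in $X_t$.
\medskip

For small $t$, the set $\{x_1,x_2,x_3\geq 0,\ y_2=\bar y_1\}\cap Y_t$ is compact and lies in $U$. Away from the nodes it is an orientable 3-manifold. Remove from it the subsets $x_i+x_{i+1}<\eta$, where $0<\eta\ll t$. What remains has three boundary spheres
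$$
x_i+x_{i+1}=\eta,\qquad |y_1|^2=(t-\eta)x_ix_{i+1}.
$$
Near $C_i$, the map $[y_1:x_i]=[x_{i+1}x_{i+2}:y_2]$ gives a deformation retraction of $X_t$ onto $C_i$. It maps the $i$th sphere homeomorphically onto $C_i$. So $\sum e_iC_i$ is homologous to 0 for some signs $e_i$. Intersecting with $D_i$ gives $e_i=e_{i-1}$, proving the claim.
\end{say}

\begin{say}[Two global families]\label{examples}
We realize (\ref{nodes}.1) in families of hypersurfaces $Y_t\subset\p^4$.

\medskip
{\it Sextics.} Let $z$ be a general linear form, $f_1,f_2$ general quadrics and $g_1,g_2$ general cubics. Set
$$
Y_t=(g_1g_2=f_1f_2f_3),\qquad f_3:=tz^2-f_1-f_2.
$$
By Bertini's theorem $Y_0$ is smooth outside $g_1g_2=f_1f_2f_3=0$. Differentiating along this set shows that its singular points are the 36 points $g_1=g_2=f_1=f_2=0$. Near each of them, $x_i=f_i/z^2$ and $y_j=g_j/z^3$ put the family in the form (\ref{nodes}.1).

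Let $C$ be a small Zariski neighborhood of $0$ in the $t$-line. Over $C\setminus\{0\}$ the nodes form three disjoint closed sets $g_1=g_2=f_i=f_{i+1}=0$. Blow up $(g_1,f_i)$ on the complement of the other two sets, and glue. This gives a scheme $X^\circ$, smooth and proper over $C\setminus\{0\}$. Its relative canonical class is the pull-back of $\o(1)$.

\medskip
{\it Quintics.} Use coordinates $z,x_1,x_2,y_1,y_2$. Let $a_0,a_1,a_2$ be general cubics and $q$ a general quadric. Set
$$
Y_t=(a_0y_1^2+a_1y_1y_2+a_2y_2^2=qx_1x_2x_3),\qquad x_3:=tz-x_1-x_2.
$$
By Bertini's theorem the singular points of $Y_0$ lie on $y_1=y_2=x_1x_2x_3=0$. They are the six nodes $y_1=y_2=x_i=q=0$, which persist in $Y_t$, and the point $[1{:}0{:}0{:}0{:}0]$. Near the latter, dividing by $q$ and factoring the quadratic form gives (\ref{nodes}.1). So nearby fibers have nine nodes.

Let $C$ be an \'etale neighborhood of $0$ over which the nodes and their rulings are defined. Over $C\setminus\{0\}$, resolve the three colliding nodes cyclically and take any small resolution of the other six. This gives an algebraic space $X^\circ$, smooth and proper over $C\setminus\{0\}$, whose fibers have trivial canonical class.

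For the quintics we need to know that
$$
\cl(Y_0)=\z H,\quad\text{where $H$ is the hyperplane class.}
\eqno{(\ref{examples}.1)}
$$
A nodal hypersurface of degree $d$ in $\p^4$ with fewer than $(d-1)^2$ nodes is factorial \cite{Che}. So $\cl(Y_t)=\z H$ for small $t\neq 0$. Blowing up $D_1$ and then $D_2$ resolves all fibers of (\ref{nodes}.1). Thus over a disc there is a simultaneous small resolution $\tilde Y_t$. Since $H^1(\o)=H^2(\o)=0$, we have $\cl(Y_t)=H^2(\tilde Y_t,\z)$ for all $t$. This group is locally constant, which gives (\ref{examples}.1).
\end{say}

\begin{say}[Any extension maps to the hypersurfaces]\label{morphism}
Take either family. Suppose that, after a base change $B\to C$, it has a proper, locally stable extension $\cX$ with nef canonical class. We work near one point of $B$ above $0$. Let $\cY$ be the pull-back of the family of hypersurfaces.

By Lemma \ref{compare}, $(\cX,X_0)$ and $(\cY,Y_0)$ are crepant birational. As $Y_0$ is terminal, $(\cY,Y_0)$ is plt and $Y_0$ is its only lc place. So $X_0$ is irreducible and $(\cX,X_0)$ is plt. Hence $X_0$ is normal and $X_0\map Y_0$ is crepant birational. This map contracts no divisors, again since $Y_0$ is terminal.

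\medskip
{\it Claim \ref{morphism}.1.} The map $g:\cX\map\cY$ is a morphism.
\medskip

For the sextics, $K_\cY$ is relatively ample. Its pull-back to a common resolution is trivial on the fibers over $\cX$, and the claim follows.

Consider the quintics. By (\ref{examples}.1), for every prime divisor $D\subset Y_0$ there is a non-constant function with poles only along $D$. If $Y_0\map X_0$ contracted $D$, this function would be regular on the proper space $X_0$. So $X_0$ and $Y_0$ are isomorphic in codimension 1. In particular $X_0$ is terminal with trivial canonical class, so it has isolated hypersurface singularities. Then $\cX$ has isolated complete intersection singularities of dimension 4, and it is locally factorial \cite[XI.3.14]{SGA2}.

Let $H_X$ and $H'$ be the transforms of $H$ on $\cX$ and on $X_0$. The five coordinates are sections of the Cartier divisor $H_X$. On $X_0$ they span $|H'|$ plus a fixed divisor. By (\ref{examples}.1) the fixed divisor has class $(k-1)H'$ for some $k\geq 1$, so $H_X|_{X_0}\sim kH'$. Thus $H'$ is $\q$-Cartier, hence Cartier since $X_0$ is terminal and Gorenstein \cite[Lem.5.1]{Kaw}. By flatness $k^3H'^3=5$. Therefore $k=1$, there is no fixed divisor, and $H'^3=H^3$.

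Take a common projective resolution with maps $u$ to $X_0$ and $v$ to $Y_0$. Then $u^*H'=v^*H+J$, where $J\geq 0$ is exceptional for both maps and $\supp J$ is the full preimage of the base locus of $|H'|$. The images of $J$ have dimension $\leq 1$, so
$$
0=H'^3-H^3=J\cdot u^*H'\cdot v^*H=J^2\cdot v^*H.
$$
On a general member of $|v^*H|$, the restriction of $J$ is thus exceptional with self-intersection 0. So it is 0, and $v(J)$ is finite. It follows that $v$ contracts the connected fibers of $u$ over the base locus. Hence $X_0\to Y_0$ is a morphism, $H'$ is the pull-back of $H$, and the base locus is empty. So the five sections generate $H_X$ along $X_0$, proving the claim.
\end{say}

\begin{say}[End of the proof of Theorem \ref{counter}]
Let $o\in Y_0$ be a point where the family has the form (\ref{nodes}.1). Since $X_0\to Y_0$ contracts no divisors, $g^{-1}(o)$ has dimension $\leq 1$. Through a general point of each of its curves choose a transversal germ of a Cartier divisor in $\cX$. For a small analytic neighborhood $U$ of $o$, their sum is a closed divisor in $g^{-1}(U)$. It is ample on $g^{-1}(o)$, hence $g$-ample after shrinking $U$. So it has positive degree on $C_1+C_2+C_3$ in nearby fibers. This contradicts Claim \ref{nodes}.2 and settles the case $n=3$.

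For $n>3$ take $X^\circ\times A$, where $A$ is an Abelian variety of dimension $n-3$. Suppose that $\cX$ is a proper, locally stable extension with nef canonical class. It is klt, since $(\cX,X_0)$ is lc and $\cX\setminus X_0$ is smooth. The fibers of a resolution of $\cX$ are therefore rationally chain connected \cite{HM}, so the rational map $\cX\map A$ is a morphism. Let $\cX_a$ be a general fiber. Generic smoothness on a log resolution shows that $(\cX_a,X_0|_{\cX_a})$ is lc. Its canonical class is the restriction of $K_\cX$, hence nef. So $\cX_a$ is an extension of the threefold family, which is impossible. \qed
\end{say}

\end{document}
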